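\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hr}{\mathbb H}
\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathsf K}
\newcommand{\Hh}{\mathsf H}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\g}{\mathrm g}
\newcommand{\mi}{\mathrm i}
\newcommand{\mj}{\mathrm j}
\newcommand{\mk}{\mathrm k}
\newcommand{\dd}{\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
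\numberwithin{equation}{section}

\title[The first eigenvalue and the diameter]{The first eigenvalue and the diameter of a homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constant in Li's inequality $\lambda_1\diam^2\geq\pi^2/4$ for compact homogeneous Riemannian manifolds. We prove that it equals $\pi^2$ for geodesic orbit manifolds of any dimension, and $3\pi^2/4$ for homogeneous $3$-manifolds. In particular, homogeneity cannot replace nonnegative Ricci curvature in the Zhong--Yang estimate. We also show that $\pi^2/4$ is not optimal even if the dimension is unrestricted: the best universal constant lies between $2.83$ and $\pi^2/2$.
\end{abstract}

\maketitle

\section{Introduction}

On a closed connected Riemannian manifold $(M,\g)$, the diameter gives no lower bound for the first positive eigenvalue $\lambda_1(M,\g)$ of the Laplacian without further assumptions. Two classical assumptions are known to suffice. If $\Ric\geq0$, then Zhong and Yang~\cite{ZY} proved that
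\begin{equation}\label{eq:ZY}
\lambda_1(M,\g)\diam(M,\g)^2\geq\pi^2,
\end{equation}
and equality holds only for circles~\cite{HW}. If $(M,\g)$ is homogeneous, then Li~\cite{Li} proved in 1980, with no curvature hypothesis, that
\begin{equation}\label{eq:Li}
\lambda_1(M,\g)\diam(M,\g)^2\geq\tfrac14\pi^2.
\end{equation}
The optimal constant in \eqref{eq:Li} is the subject of this paper. We write
\begin{equation*}
c_n=\inf\big\{\lambda_1(M,\g)\diam(M,\g)^2:(M^n,\g)\text{ closed, connected, homogeneous}\big\}.
\end{equation*}
Taking products with short circles shows that $c_n$ is nonincreasing, so it has a limit $c_\infty$, and $\pi^2/4\leq c_\infty\leq c_n\leq c_1=\pi^2$.

Judge and Lyons~\cite{JL} improved \eqref{eq:Li} by a term that depends on the normalized volume of metric balls, and tends to zero with it. Lauret~\cite{Lau19} verified \eqref{eq:ZY} for all left-invariant metrics on $\SU(2)$ and $\SO(3)$, although many of them have some negative Ricci curvature. For \emph{upper} bounds on $\lambda_1\diam^2$, which we do not discuss, see \cite{EGS,Lau20}. As far as we know, these works leave open both extreme possibilities: that $c_\infty=\pi^2$, so that \eqref{eq:ZY} holds on every homogeneous space, and that $c_\infty=\pi^2/4$, so that Li's constant is optimal. We rule out both, and find the exact constant in two settings.

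Recall that $(M,\g)$ is a \emph{geodesic orbit manifold} if each geodesic is an orbit of a one-parameter group of isometries~\cite{KV}. This class contains all naturally reductive spaces. It admits no scale-invariant lower Ricci bound, as one sees from Berger spheres with long fibers. Our first main result extends the Zhong--Yang estimate, and its rigidity statement, to this class.

\begin{mainthm}\label{thm:A}
Every closed connected geodesic orbit manifold satisfies
\begin{equation*}
\lambda_1(M,\g)\diam(M,\g)^2\geq\pi^2,
\end{equation*}
with equality if and only if it is a circle.
\end{mainthm}

Thin flat tori show that the constant is optimal in each dimension. Closed homogeneous surfaces are symmetric spaces, so $c_2=\pi^2$. The situation changes in the next dimension.

\begin{mainthm}\label{thm:B}
Every closed connected homogeneous $3$-manifold satisfies
\begin{equation*}
\lambda_1(M,\g)\diam(M,\g)^2>\tfrac34\pi^2,
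\end{equation*}
and this constant is optimal. That is, $c_3=3\pi^2/4$, and the infimum is not attained.
\end{mainthm}

The value $3\pi^2/4$ is approached by homogeneous metrics on the manifold of flags in $\R^3$. They collapse to $\R P^2$ in such a way that distances converge to those of the round metric, while the Laplacian on the base converges to \emph{half} of the round Laplacian. The same mechanism works in higher dimensions, and gives the upper bound in our last main result.

\begin{mainthm}\label{thm:C}
Every closed connected homogeneous Riemannian manifold satisfies
\begin{equation}\label{eq:C}
\lambda_1(M,\g)\diam(M,\g)^2>4\pi^2\big(7-4\sqrt3\big)=2.834\ldots
\end{equation}
On the other hand, $c_n\leq\frac{m+1}{2m}\pi^2$ whenever $n\geq2m-1$. Consequently,
\begin{equation*}
\tfrac14\pi^2<4\pi^2\big(7-4\sqrt3\big)\leq c_\infty\leq\tfrac12\pi^2.
\end{equation*}
\end{mainthm}

The failure of \eqref{eq:ZY} is not caused by the fundamental group: it also occurs for left-invariant metrics on $\SU(m+1)$, for every $m\geq2$, see Proposition~\ref{prop:examples}. We do \emph{not} determine $c_n$ for $n\geq4$, nor $c_\infty$, and we have no reason to think that the constant in \eqref{eq:C} is optimal.

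Our starting point is the method by which Bettiol, Lauret, and Piccione~\cite{BLP} computed $\lambda_1$ for homogeneous metrics on compact rank one symmetric spaces, building on \cite{MU,Lau19}. If a metric on $\G/\K$ is not normal, its Laplacian acts on the $\K$-fixed vectors of each representation by a symmetric endomorphism that need not be scalar. One then estimates these blocks to find which of them can carry $\lambda_1$. This is how Theorem~\ref{thm:B} is proved. To compare with the diameter, we use that an eigenvalue of a block is the \emph{trace} of a quadratic form on the tangent space, whose \emph{largest eigenvalue} controls distances. Li's argument bounds the latter by the former. If little is lost in that step, then one tangent direction carries almost all the trace, and the proofs of Theorems~\ref{thm:A} and~\ref{thm:C} exploit this direction.

Section~\ref{sec:eigenmaps} introduces this quadratic form and recalls Li's argument. Theorem~\ref{thm:A} is proved in Section~\ref{sec:go}. The collapsing examples are constructed in Section~\ref{sec:examples}, and Sections~\ref{sec:three} and~\ref{sec:general} complete the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}, respectively.

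\section{Eigenmaps of a homogeneous space}\label{sec:eigenmaps}

The material in this section is standard, see \cite{Li,MU} and \cite[\S2]{BLP}. Let $\G$ be a compact connected Lie group acting transitively by isometries on $(M^n,\g)$, and let $\K$ be the isotropy group at $o\in M$. Fix an $\Ad(\K)$-invariant complement $\mathfrak p$ of $\mathfrak k$ in $\mathfrak g$, and identify it with $T_oM$. We abbreviate
\begin{equation*}
\lambda_1=\lambda_1(M,\g),\qquad D=\diam(M,\g),\qquad C_\g=X_1^2+\dots+X_n^2,
\end{equation*}
where $\{X_i\}$ is an orthonormal basis of $\mathfrak p$.

Let $(\pi,V)$ be a real orthogonal representation of $\G$. Each $\K$-fixed vector $v\in V^\K$ defines an equivariant map
\begin{equation*}
\Phi_v\colon M\to V,\qquad \Phi_v(x\cdot o)=\pi(x)v,
\end{equation*}
and the Laplacian acts on it by $\Delta_\g\Phi_v=\Phi_{\pi(-C_\g)v}$. The pullback by $\Phi_v$ of the Euclidean metric is given at $o$ by the $\Ad(\K)$-invariant quadratic form
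\begin{equation*}
q_v(X)=|\pi(X)v|^2,\qquad X\in\mathfrak p.
\end{equation*}
We denote its eigenvalues by $\mu_1\geq\dots\geq\mu_n\geq0$. Note that
\begin{equation*}
\tr q_v=\mu_1+\dots+\mu_n=\langle\pi(-C_\g)v,v\rangle.
\end{equation*}

\begin{lemma}\label{lem:blocks}
The following hold:
\begin{enumerate}[\rm(i)]
\item If $V^\G=\{0\}$, then $\lambda_1\leq\tr q_v$ for every unit vector $v\in V^\K$.
\item Let $E\neq\{0\}$ be a $\G$-invariant space of real eigenfunctions with eigenvalue $\lambda_1$. There is a unit vector $v\in E^\K$ such that $f$ is a fixed positive multiple of $\langle f,\Phi_v\rangle$ for all $f\in E$. It satisfies $\pi(-C_\g)v=\lambda_1v$, and hence $\tr q_v=\lambda_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the mean value of $\Phi_v$ is $\G$-fixed, so it vanishes. Now apply the Poincar\'e inequality to each component of $\Phi_v$ and add, using $|\Phi_v|=1$ and $|\dd\Phi_v|^2=\tr q_v$.

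In (ii), let $v_0\in E$ represent evaluation at $o$ with respect to the $L^2$ inner product. Then $v_0$ is $\K$-fixed and $f(x\cdot o)=\langle f,\pi(x)v_0\rangle$, so $v_0\neq0$. Take $v=v_0/|v_0|$. The components of $\Phi_v$ lie in $E$, so $\Delta_\g\Phi_v=\lambda_1\Phi_v$.
\end{proof}

We call $\Phi_v$ as in (ii) the \emph{eigenmap} of $E$. Its image $\mathcal O=\pi(\G)v$ lies in the unit sphere of $E$. Let $\Theta\in[0,\pi]$ be the largest angle between two points of $\mathcal O$. By homogeneity, one of these points can be taken to be $v$.

\begin{lemma}\label{lem:Li}
Every eigenmap satisfies $\Theta>\pi/2$ and
\begin{equation}\label{eq:Lipschitz}
\lambda_1D^2\geq\mu_1D^2\geq\Theta^2.
\end{equation}
In particular, if $-v\in\mathcal O$, then $\lambda_1D^2\geq\pi^2$.
\end{lemma}

\begin{proof}
The function $\langle\Phi_v,v\rangle$ has mean value zero and equals $1$ at $o$, so it takes negative values. Thus $\Theta>\pi/2$. Moreover, $\Phi_v$ is $\sqrt{\mu_1}$-Lipschitz as a map to the unit sphere, and $\mu_1\leq\tr q_v=\lambda_1$.
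\end{proof}

\begin{remark}
Lemma~\ref{lem:Li} contains \eqref{eq:Li}. If $\mathfrak p$ has no $\Ad(\K)$-invariant line, then $\mu_1=\mu_2\leq\lambda_1/2$, and the same argument gives $\lambda_1D^2>\pi^2/2$.
\end{remark}

\section{Geodesic orbit manifolds}\label{sec:go}

In this section, we prove Theorem~\ref{thm:A}. Compared with Lemma~\ref{lem:Li}, we need to gain a factor of $4$. One factor of $2$ comes from an inequality for orbits of one-parameter groups. The other comes from $\mu_1\leq\lambda_1/2$, and the case in which this fails is treated separately.

\subsection{Orbits of one-parameter groups}

\begin{lemma}\label{lem:trig}
For all $\omega\in\R$, we have $\omega^2+2\omega\sin\omega\geq\frac{\pi^2}{2}(1-\cos\omega)$.
\end{lemma}

\begin{proof}
By symmetry, we may write $\omega=2x$ with $x>0$. The claim becomes
\begin{equation*}
x^2+2x\sin x\cos x\geq\tfrac14\pi^2\sin^2x.
\end{equation*}
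If $x\geq\pi$, then the left-hand side is at least $x^2-x>\pi^2/4$. If $0<x<\pi$, consider $h(x)=x^2/\sin^2x+2x\cot x$. Then
\begin{equation*}
h'(x)=2\cot x\left(1-\frac{x^2}{\sin^2x}\right),
\end{equation*}
so $h$ decreases on $(0,\pi/2)$ and increases on $(\pi/2,\pi)$. Thus $h\geq h(\pi/2)=\pi^2/4$.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $A$ be a skew-symmetric endomorphism of a Euclidean space, $v$ a unit vector, and $\varphi(t)=\langle e^{tA}v,v\rangle$. If $\varphi'(L)=0$, then
\begin{equation*}
L^2|Av|^2\geq\tfrac12\pi^2\big(1-\varphi(L)\big).
\end{equation*}
\end{lemma}

\begin{proof}
By the spectral theorem, $\varphi(t)=\sum_jp_j\cos(\omega_jt)$, where $p_j\geq0$, $\sum_jp_j=1$, and $\sum_jp_j\omega_j^2=|Av|^2$. Apply Lemma~\ref{lem:trig} to $\omega_jL$, multiply by $p_j$, and add. This gives $L^2|Av|^2-2L\varphi'(L)\geq\frac12\pi^2(1-\varphi(L))$.
\end{proof}

\subsection{The sharp estimate}
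We also need the following well-known observation.

\begin{lemma}\label{lem:Killing}
Let $M$ be a geodesic orbit manifold, and $\G$ the identity component of its isometry group. Every local unit section $\xi$ of a $\G$-invariant line field is a Killing field.
\end{lemma}

\begin{proof}
The function $\g(\gamma',\xi)^2$ is constant along each geodesic $\gamma$, because $\gamma$ is an orbit of a one-parameter subgroup of $\G$. So $\g(\gamma',\xi)$ is locally constant, and differentiation gives $\g(\nabla_{\gamma'}\xi,\gamma')=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\G$ be the identity component of the isometry group, and let $\Phi_v$ be the eigenmap of the whole first eigenspace $E$.

\smallskip
\noindent\textbf{Case 1:} $\mu_1\leq\lambda_1/2$.
Join $o$ to a minimum point of $\langle\Phi_v,v\rangle$ by a unit speed geodesic $\gamma(t)=\exp(tZ)\cdot o$ of length $L\leq D$. The function
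\begin{equation*}
\varphi(t)=\langle\Phi_v(\gamma(t)),v\rangle=\langle e^{t\pi(Z)}v,v\rangle
\end{equation*}
attains its minimum $\cos\Theta<0$ at $t=L$, and $|\pi(Z)v|^2=q_v(\gamma'(0))\leq\mu_1$. By Lemma~\ref{lem:orbit},
\begin{equation*}
\lambda_1D^2\geq2\mu_1L^2\geq\pi^2(1-\cos\Theta)>\pi^2.
\end{equation*}

\smallskip
\noindent\textbf{Case 2:} $\mu_1>\lambda_1/2$.
Then $\mu_1$ is a simple eigenvalue of $q_v$, so its eigenline defines a $\G$-invariant line field on $M$. By Lemma~\ref{lem:Killing}, its local unit sections $\pm\xi$ are Killing fields. Hence the globally defined operator $f\mapsto-\xi(\xi f)$ commutes with $\Delta_\g$ and with $\G$. Since $\xi$ is divergence-free, this operator is symmetric, with quadratic form $\int_M(\xi f)^2$. This form does not vanish on $E$, as $\mu_1>0$. So the operator has a $\G$-invariant eigenspace $E'\subset E$ with eigenvalue $\omega^2$, for some $\omega>0$.

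Let $\Phi_{v'}$ be the eigenmap of $E'$. Along a unit speed integral curve of the line field starting at $o$, it solves $y''=-\omega^2y$. It thus takes the value $-v'$ at time $\pi/\omega$, and Lemma~\ref{lem:Li} gives $\lambda_1D^2\geq\pi^2$.

\smallskip
Finally, suppose that $\lambda_1D^2=\pi^2$, so that we are in Case 2. Consider a minimizing geodesic from $o$ to a point of the fiber $F=\Phi_{v'}^{-1}(-v')$. Its length is at most $\pi/\sqrt{\lambda_1}$, while its image has length at least $\pi$ and speed at most $\sqrt{\lambda_1}$. Therefore, its length is exactly $D$, and its initial unit velocity $X$ satisfies $q_{v'}(X)=\lambda_1=\tr q_{v'}$. It follows that $q_{v'}$ has rank one, and that there are only two choices for $X$. So $F$ has at most two points. But $\Phi_{v'}$ has constant rank one, so $\dim F=n-1$. Thus $n=1$. Conversely, circles satisfy $\lambda_1D^2=\pi^2$.
\end{proof}

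\section{Metrics with small first eigenvalue}\label{sec:examples}

For left-invariant metrics on $\SU(2)$, it is known that one short direction and one direction of unit length suffice to bound the diameter, however long the third direction is~\cite{EGS,Lau19}. We use this effect over a projective space, where it can be quantified exactly.

Fix $m\geq2$, and let $\K\subset\Hh\subset\G$ be one of the following triples:
\begin{align*}
\mathsf S\big(\mathsf O(1)\times\mathsf O(1)\times\mathsf O(m-1)\big)&\subset\mathsf S\big(\mathsf O(1)\times\mathsf O(m)\big)\subset\SO(m+1),\\
\{1\}&\subset\mathsf S\big(\mathsf U(1)\times\mathsf U(m)\big)\subset\SU(m+1).
\end{align*}
In the first case, $\G/\K$ is the $(2m-1)$-dimensional manifold of ordered pairs of orthogonal lines in $\R^{m+1}$, and $\G/\Hh=\R P^m$. In the second, $\G/\K=\SU(m+1)$ and $\G/\Hh=\C P^m$. In both cases, $\Hh/\K$ is connected.

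Let $Q(Y,Z)=-\frac12\operatorname{Re}\tr(YZ)$, and let $X=E_{12}-E_{21}$, where $E_{ij}$ are the elementary matrices. Consider the $Q$-orthogonal and $\Ad(\K)$-invariant decompositions
\begin{equation*}
\mathfrak h=\mathfrak k\oplus\mathfrak p_0,\qquad\mathfrak g=\mathfrak h\oplus\R X\oplus\mathfrak p_1.
\end{equation*}
For $\varepsilon>0$, denote by $\g_\varepsilon$ the $\G$-invariant metric on $\G/\K$ induced by
\begin{equation*}
\varepsilon^2\,Q|_{\mathfrak p_0}\,\oplus\,Q|_{\R X}\,\oplus\,\varepsilon^{-2}\,Q|_{\mathfrak p_1}.
\end{equation*}

\begin{proposition}\label{prop:examples}
In both cases,
\begin{equation*}
\limsup_{\varepsilon\searrow0}\,\lambda_1(\G/\K,\g_\varepsilon)\diam(\G/\K,\g_\varepsilon)^2\leq\frac{m+1}{2m}\,\pi^2.
\end{equation*}
In particular, $c_n\leq\frac{m+1}{2m}\pi^2$ for all $n\geq2m-1$.
\end{proposition}

\begin{proof}
We begin with the diameter. Every line makes an angle of at most $\pi/2$ with the first coordinate axis, and $\Hh$ acts transitively on the unit tangent vectors of $\G/\Hh$ at that axis. So each $x\in\G$ can be written as $x=h_1\exp(tX)h_2$, with $h_1,h_2\in\Hh$ and $0\leq t\leq\pi/2$. The orbit $\Hh\cdot o=\Hh/\K$ is connected and has intrinsic diameter $\varepsilon\delta$, where $\delta$ does not depend on $\varepsilon$. By invariance of the distance $d$,
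\begin{equation*}
d(o,x\cdot o)\leq d(o,h_1\cdot o)+d(o,\exp(tX)\cdot o)+d(o,h_2\cdot o)\leq\tfrac\pi2+2\varepsilon\delta.
\end{equation*}

Next, let $V$ be the space of traceless symmetric (respectively, Hermitian) matrices, with $\langle A,B\rangle=\tr(AB)$, on which $\G$ acts by conjugation without nonzero fixed vectors. The matrix $u=E_{11}-\frac1{m+1}\operatorname{Id}$ is fixed by $\Hh$, and $|u|^2=\frac m{m+1}$. For $Y\in\R X\oplus\mathfrak p_1$, a direct computation gives $|[Y,u]|^2=2Q(Y,Y)$. Thus Lemma~\ref{lem:blocks}~(i), applied to $v=u/|u|$, yields
\begin{equation*}
\lambda_1(\G/\K,\g_\varepsilon)\leq\frac{2(m+1)}m\big(1+\varepsilon^2\dim\mathfrak p_1\big).
\end{equation*}
The first assertion follows by letting $\varepsilon\searrow0$. The second follows from the first triple and the monotonicity of $c_n$.
\end{proof}

\section{Homogeneous three-manifolds}\label{sec:three}

Proposition~\ref{prop:examples} with $m=2$ shows that $c_3\leq3\pi^2/4$. We now prove the matching lower bound.

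\subsection{Reduction to quotients of $\SU(2)$}
Identify $\SU(2)$ with the unit quaternions, and its Lie algebra with $\operatorname{Im}\Hr$. Given $a\geq b\geq c>0$, let $\g_{(a,b,c)}$ be the left-invariant metric for which $\{a\mi,b\mj,c\mk\}$ is orthonormal. It descends to $\SU(2)/\Gamma$ if $\Gamma$ is a finite subgroup such that $\Ad(\Gamma)$ preserves this inner product.

The next lemma follows from known classifications, but it is easier to prove it directly.

\begin{lemma}\label{lem:reduction}
A closed connected homogeneous $3$-manifold that is not a geodesic orbit manifold is isometric to some $\big(\SU(2)/\Gamma,\g_{(a,b,c)}\big)$ with $a>c$.
\end{lemma}

\begin{proof}
Let $\G$ be the identity component of the isometry group. The identity component $\K_0$ of $\K$ acts on $\mathfrak p$ as $\SO(3)$, as $\SO(2)$, or trivially. For $X\in\mathfrak p$, define $U(X)\in\mathfrak p$ by $\langle U(X),Y\rangle=\langle[X,Y]_{\mathfrak p},X\rangle$ for all $Y\in\mathfrak p$, and note that $U(X)\perp X$. By the geodesic lemma~\cite[Prop.~2.1]{KV}, if $Z\in\mathfrak k$, then $\exp(t(X+Z))\cdot o$ is a geodesic if and only if $\langle[X+Z,Y]_{\mathfrak p},X\rangle=0$ for all $Y\in\mathfrak p$. This is equivalent to $[Z,X]=U(X)$. So $M$ is a geodesic orbit manifold if $U(X)\in[\mathfrak k,X]$ for all $X\neq0$.

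This holds if $\K_0=\SO(3)$, since then $[\mathfrak k,X]=X^\perp$. Suppose that $\K_0=\SO(2)$, and let $\xi\in\mathfrak p$ span the axis of rotation. The map $X\mapsto[\xi,X]_{\mathfrak p}$ commutes with $\K_0$, annihilates $\xi$, and has trace $\tr\ad\xi=0$. It is thus skew-symmetric, which means that $U(X)\perp\xi$. If $X\notin\R\xi$, then $[\mathfrak k,X]$ is the line orthogonal to $X$ and $\xi$, so it contains $U(X)$. If $X\in\R\xi$, then $U(X)$ is fixed by $\K_0$ and orthogonal to $\xi$, so $U(X)=0$.

Therefore, $\K$ is finite and $\dim\G=3$. The group $\G$ is not a torus, since flat tori are geodesic orbit manifolds. So $\G$ is covered by $\SU(2)$, and $M=\SU(2)/\Gamma$. After a conjugation, the metric is some $\g_{(a,b,c)}$. If $a=c$, then $U=0$, which was excluded.
\end{proof}

\subsection{Eigenvalue estimates}
Let $\tau_k$ be the irreducible complex representation of $\SU(2)$ of dimension $k+1$, and set
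\begin{equation*}
T_k=-a^2\tau_k(\mi)^2-b^2\tau_k(\mj)^2-c^2\tau_k(\mk)^2.
\end{equation*}
If $a=b=c=1$, then $T_k=k(k+2)\operatorname{Id}$. Moreover, $-\tau_k(\mk)^2$ has eigenvalues $l^2$, where $l\in\{k,k-2,\dots,-k\}$. Since $a\geq b$, we obtain
\begin{equation}\label{eq:Tk}
T_k\geq b^2k(k+2)+(b^2-c^2)\,\tau_k(\mk)^2\geq2kb^2+k^2c^2,
\end{equation}
and the first inequality is an equality if $a=b$. This estimate is due to Lauret~\cite[Lem.~3.4]{Lau19}. We also use \cite[Lem.~4.1]{BLP}, which states that the smallest eigenvalue of $T_4$ is
\begin{equation*}
8(a^2+b^2+c^2)-8\sqrt{a^4+b^4+c^4-a^2b^2-a^2c^2-b^2c^2}.
\end{equation*}
As $T_4$ is nondecreasing in $c$, we may let $c\searrow0$ in this formula. With $t=b/a\in(0,1]$, this gives
\begin{equation}\label{eq:T4}
T_4\geq\frac{24a^2b^2}{a^2+b^2+\sqrt{a^4-a^2b^2+b^4}}\geq\frac{24a^2b^2}{2a^2+b^2}=\frac{12b^2}{1+\frac12t^2}.
\end{equation}

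\subsection{Diameter estimates}
Let $\mathsf Q_8=\{\pm1,\pm\mi,\pm\mj,\pm\mk\}$. This is the preimage in $\SU(2)$ of the diagonal subgroup of $\SO(3)$.

\begin{lemma}\label{lem:diam}
If $a>c$, then the diameter $D$ of $\big(\SU(2)/\Gamma,\g_{(a,b,c)}\big)$ satisfies
\begin{equation}\label{eq:diam1}
D^2\geq\frac{\pi^2}{16b^2}.
\end{equation}
If, in addition, $\Gamma\subset\mathsf Q_8$, then, with $t=b/a$,
\begin{equation}\label{eq:diam2}
D^2\geq\frac{\pi^2}{16b^2}\Big(1+\tfrac79t^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Set $e=\mi$ if $a>b$, and $e=\mk$ if $a=b>c$. The line $\R e$ is an eigenspace of the inner product, so it is preserved by $\Ad(\Gamma)$. Thus $x\Gamma\mapsto\pm xex^{-1}$ is a well-defined map onto the round projective plane of curvature $1$, which has diameter $\pi/2$. For $X=x_1\mi+x_2\mj+x_3\mk$, we have $|[X,\mi]|^2=4(x_2^2+x_3^2)$ and $|[X,\mk]|^2=4(x_1^2+x_2^2)$. So, in both cases, this map is $2b$-Lipschitz. This proves \eqref{eq:diam1}.

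For \eqref{eq:diam2}, it suffices to consider $\Gamma=\mathsf Q_8$, since Riemannian coverings do not increase distances. Let $\zeta=\frac12(1+\mi+\mj+\mk)$. Let $\gamma\colon[0,1]\to\SU(2)$ be a constant speed curve of length $L$ from $1$ to a point of $\zeta\mathsf Q_8$, and write $\gamma^{-1}\gamma'=x_1\mi+x_2\mj+x_3\mk$. Since $c\leq b$,
\begin{equation*}
b^2L^2\geq t^2\int_0^1\big(x_1^2+x_2^2+x_3^2\big)+(1-t^2)\int_0^1\big(x_2^2+x_3^2\big).
\end{equation*}
All elements of $\zeta\mathsf Q_8$ have real part $\pm\frac12$, so the first integral is at least $(\pi/3)^2$. The curve $\gamma\,\mi\,\gamma^{-1}$ in the unit $2$-sphere joins $\mi$ to $\pm\mj$ with speed $2\sqrt{x_2^2+x_3^2}$, so the second integral is at least $(\pi/4)^2$. Thus $b^2L^2\geq\frac{\pi^2}{16}\big(1+\frac79t^2\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A} and Lemma~\ref{lem:reduction}, we may assume that $M=\SU(2)/\Gamma$ with the metric $\g_{(a,b,c)}$, where $a>c$. Let $E$ be an irreducible real $\SU(2)$-submodule of the first eigenspace, with eigenmap $\Phi_v$. The complexification of $E$ is a sum of copies of some $\tau_k$, $k\geq1$. By Lemma~\ref{lem:blocks}~(ii), $v$ is a $\Gamma$-fixed eigenvector of $T_k$ with eigenvalue $\lambda_1$.

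If $k$ is odd, then $-1\in\SU(2)$ maps $v$ to $-v$. If $k=2$, then $\SU(2)$ acts transitively on the unit sphere of $E\cong\R^3$. In both cases, Lemma~\ref{lem:Li} gives $\lambda_1D^2\geq\pi^2$.

Suppose now that $k\geq4$ is even. If $\lambda_1>12b^2$, then $\lambda_1D^2>3\pi^2/4$ by \eqref{eq:diam1}. So assume that $\lambda_1\leq12b^2$. By \eqref{eq:Tk}, this forces $k=4$ and $b>c$.

We claim that $\Gamma\subset\mathsf Q_8$, after a conjugation that preserves the metric. If $a>b>c$, this holds because $\Ad(\Gamma)$ preserves the three coordinate axes. If $a=b$, then the eigenvalues of $T_4$ are $24b^2-l^2(b^2-c^2)$ with $l\in\{0,2,4\}$, and only $l=4$ can give $\lambda_1\leq12b^2$. Identify $E$ with the traceless symmetric endomorphisms of $\operatorname{Im}\Hr$. The eigenspace for $l=4$ consists of those that annihilate $\mk$. After a rotation about $\mk$, which preserves the metric, $v$ is thus a multiple of $\diag(1,-1,0)$. The stabilizer of this matrix is $\mathsf Q_8$, and the claim follows.

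Combining \eqref{eq:T4} and \eqref{eq:diam2}, we conclude that
\begin{equation*}
\lambda_1D^2\geq\frac{3\pi^2}4\cdot\frac{1+\frac79t^2}{1+\frac12t^2}>\frac{3\pi^2}4.
\end{equation*}
Optimality follows from Proposition~\ref{prop:examples} with $m=2$.
\end{proof}

\section{A bound independent of the dimension}\label{sec:general}

It remains to prove \eqref{eq:C}. Near equality in \eqref{eq:Li} would require a geodesic whose image under the eigenmap is close to a quarter of a great circle, and which always moves in the dominant direction of $q_v$. Translating two points of this geodesic to $o$ would then produce points of $\mathcal O$ that are too far apart. We now make this quantitative.

Rescale the metric so that $\lambda_1=1$, and fix an eigenmap $\Phi=\Phi_v$. Choose the orthonormal basis $\{X_i\}$ of $\mathfrak p$ so that it diagonalizes $q_v$. The vectors $\pi(X_i)v$ are then pairwise orthogonal, with $|\pi(X_i)v|^2=\mu_i$ and $\sum_i\mu_i=1$. Let
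\begin{equation*}
w=\pi(X_1)v/\sqrt{\mu_1},
\end{equation*}
which is a unit vector orthogonal to $v$. Each $y\in\mathcal O\smallsetminus\{\pm v\}$ can be written uniquely as
\begin{equation*}
y=\cos\theta(y)\,v+\sin\theta(y)\,\hat y,\qquad0<\theta(y)<\pi,\quad\hat y\perp v,\quad|\hat y|=1.
\end{equation*}
We also set $\theta(v)=0$. Note that $\theta(y)\leq\Theta$.

\begin{lemma}\label{lem:speed}
Let $X=\sum_iu_iX_i$ be a unit vector, and choose $\sigma\in\{\pm1\}$ with $\sigma u_1\geq0$. Every unit vector $z$ satisfies
\begin{equation*}
\langle z,\pi(X)v\rangle\leq\max\big\{\langle z,\sigma w\rangle,\tfrac1{\sqrt2}\big\}.
\end{equation*}
\end{lemma}

\begin{proof}
This is clear if $\mu_1\leq\frac12$, so assume that $\mu_1>\frac12$. Write $\pi(X)v=u_1\sqrt{\mu_1}\,w+w'$, where $w'\perp w$ and $|w'|^2\leq(1-u_1^2)(1-\mu_1)$. Let $r=\langle z,\sigma w\rangle$. If $r\leq0$, then $\langle z,\pi(X)v\rangle\leq|w'|\leq1/\sqrt2$. If $r>0$, then the Cauchy--Schwarz inequality gives
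\begin{align*}
\langle z,\pi(X)v\rangle&\leq|u_1|\sqrt{\mu_1}\,r+\sqrt{1-u_1^2}\,\sqrt{(1-\mu_1)(1-r^2)}\\
&\leq\sqrt{\mu_1r^2+(1-\mu_1)(1-r^2)}.
\end{align*}
The last radicand is affine in $\mu_1\in[\frac12,1]$, with values $\frac12$ and $r^2$ at the endpoints.
\end{proof}

\begin{lemma}\label{lem:opposite}
Suppose that $\Theta\leq1.69$. If $y,z\in\mathcal O$ satisfy $\theta(y)+\theta(z)\geq\frac54\Theta$, then, for either choice of sign,
\begin{equation*}
\angle(\hat y,\pm w)+\angle(\hat z,\mp w)\geq\tfrac\pi3.
\end{equation*}
\end{lemma}

\begin{proof}
Set $\alpha=\theta(y)$ and $\beta=\theta(z)$, which lie in $(0,\Theta]$. If the conclusion fails, then $\angle(\hat y,\hat z)>2\pi/3$. Since $\angle(y,z)\leq\Theta$, we get
\begin{equation*}
\cos\Theta\leq\langle y,z\rangle<\cos\alpha\cos\beta-\tfrac12\sin\alpha\sin\beta=\tfrac14\cos(\alpha-\beta)+\tfrac34\cos(\alpha+\beta).
\end{equation*}
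Now $\frac54\Theta\leq\alpha+\beta\leq2\Theta\leq2\pi-\frac54\Theta$, so $\cos(\alpha+\beta)\leq\cos\frac54\Theta$. Therefore $f(\Theta)<1$, where $f(x)=4\cos x-3\cos\frac54x$.

However, $f(\frac\pi2)=3\sin\frac\pi8>1.14$. For $\frac\pi2\leq x\leq1.69$, we have $\frac\pi2<\frac54x<\frac{7\pi}{10}$, so $\sin\frac54x>\frac45$ and $f'(x)>-4+\frac{15}4\cdot\frac45=-1$. This interval contains $\Theta$ and has length less than $0.12$. So $f(\Theta)>1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The upper bound on $c_n$ is in Proposition~\ref{prop:examples}, the case $m=1$ being trivial. Since $\sec^2\frac\pi{12}=4(2-\sqrt3)$, inequality \eqref{eq:C} states that
\begin{equation*}
D>\tfrac\pi2\sec^2\tfrac\pi{12}=1.683\ldots
\end{equation*}
Suppose that this fails. Then $\frac\pi2<\Theta\leq D<1.69$ by Lemma~\ref{lem:Li}. We reach a contradiction by showing that $D\geq\Theta\sec^2\frac\pi{12}$.

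\smallskip
\noindent\textbf{Step 1:} \emph{A moving frame.}
Choose $x_0,x_1\in M$ with $\angle(\Phi(x_0),\Phi(x_1))=\Theta$, and join them by a unit speed geodesic of length $L\leq D$. Lift it to a smooth curve $\gamma\colon[0,L]\to\G$ such that $X(t)=\gamma(t)^{-1}\gamma'(t)$ lies in $\mathfrak p$. Then $X(t)$ is a unit vector. For $i=0,1$, set
\begin{equation*}
y_i(t)=\pi(\gamma(t))^{-1}\Phi(x_i)\in\mathcal O,\qquad\theta_i(t)=\theta(y_i(t)).
\end{equation*}
The function $p=\frac12(\theta_0-\theta_1+\Theta)$ is continuous, with $p(0)=0$ and $p(L)=\Theta$. By the triangle inequality, $\theta_0+\theta_1\geq\Theta$, and hence
\begin{equation}\label{eq:angles}
\theta_0\geq p,\qquad\theta_1\geq\Theta-p.
\end{equation}

Wherever $0<p<\Theta$, both angles lie in $(0,\pi)$ and are smooth. Differentiating $\cos\theta_i=\langle\Phi(x_i),\pi(\gamma)v\rangle$ gives
\begin{equation*}
\theta_0'=\langle\hat y_0,\pi(-X)v\rangle,\qquad-\theta_1'=\langle\hat y_1,\pi(X)v\rangle.
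\end{equation*}
Choose $\sigma(t)\in\{\pm1\}$ with $\sigma(t)\langle X(t),X_1\rangle\geq0$, and define
\begin{equation*}
\chi_0=\angle(\hat y_0,-\sigma w),\qquad\chi_1=\angle(\hat y_1,\sigma w).
\end{equation*}
Lemma~\ref{lem:speed} bounds $\theta_0'$ and $-\theta_1'$ by $\max\{\cos\chi_0,1/\sqrt2\}$ and $\max\{\cos\chi_1,1/\sqrt2\}$, respectively. In particular, both are at most $1$. Thus, for each $i=0,1$,
\begin{equation}\label{eq:pprime}
p'\leq\frac{1+\cos\min\{\chi_i,\frac\pi4\}}2=\frac1{1+e(\chi_i)},\quad\text{where}\quad e(\chi)=\tan^2\Big(\tfrac12\min\{\chi,\tfrac\pi4\}\Big).
\end{equation}

\smallskip
\noindent\textbf{Step 2:} \emph{Reparametrization.}
For $0<s<\Theta$, let $t(s)$ be the first time at which $p=s$. This function is increasing, so it is differentiable almost everywhere, and $L\geq\int_0^\Theta t'(s)\,\dd s$. At a point of differentiability, $p'(t(s))\,t'(s)=1$. So \eqref{eq:pprime} gives
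\begin{equation}\label{eq:tprime}
t'(s)\geq1+e\big(\chi_i(t(s))\big),\qquad i=0,1.
\end{equation}

\smallskip
\noindent\textbf{Step 3:} \emph{Comparison of two times.}
Let $0<s<\frac14\Theta$ and $\tilde s=s+\frac14\Theta$. By \eqref{eq:angles}, the point $y=y_1(t(s))$ has $\theta(y)\geq\Theta-s$. Since $\tilde s<\frac12\Theta$, \emph{both} points $y_0(t(\tilde s))$ and $y_1(t(\tilde s))$ make an angle of at least $\tilde s$ with $v$. The angles $\chi_0$ and $\chi_1$ are measured from opposite vectors. So, for one index $j\in\{0,1\}$, the angle $\chi_j(t(\tilde s))$ is measured from $-\sigma(t(s))\,w$. Lemma~\ref{lem:opposite} applies to $y$ and $z=y_j(t(\tilde s))$, and yields
\begin{equation*}
\chi_1(t(s))+\chi_j(t(\tilde s))\geq\tfrac\pi3.
\end{equation*}

If $\chi,\tilde\chi\geq0$ and $\chi+\tilde\chi\geq\frac\pi3$, then $e(\chi)+e(\tilde\chi)\geq2\tan^2\frac\pi{12}$. When both angles are at most $\frac\pi4$, this follows because $e$ is increasing and convex on $[0,\frac\pi4]$. Otherwise, it follows from $\tan^2\frac\pi8=3-2\sqrt2>14-8\sqrt3=2\tan^2\frac\pi{12}$. Therefore, by \eqref{eq:tprime},
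\begin{equation}\label{eq:pair}
t'(s)+t'(\tilde s)\geq2\sec^2\tfrac\pi{12}
\end{equation}
for almost every $s\in(0,\frac14\Theta)$.

The same argument gives \eqref{eq:pair} for almost every $s\in(\frac34\Theta,\Theta)$, with $\tilde s=s-\frac14\Theta$. In this case, one takes $y=y_0(t(s))$, which has $\theta(y)\geq s$, and uses that both points at time $t(\tilde s)$ make an angle of at least $\Theta-\tilde s$ with $v$.

Integrating \eqref{eq:pair} over these two intervals, we obtain
\begin{equation*}
D\geq L\geq\int_0^\Theta t'(s)\,\dd s\geq\Theta\sec^2\tfrac\pi{12}>\tfrac\pi2\sec^2\tfrac\pi{12},
\end{equation*}
which is the desired contradiction.
\end{proof}

\end{document}
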